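# A short proof of the Fredholm criterion for nonlocal operators on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannon and Scheel characterized the Fredholm operators of the form "multiplication plus inhomogeneous convolution" on spaces of bounded functions. We give a short, self-contained proof under weaker hypotheses. Sufficiency, and the fact that the index depends only on the limits at infinity, follow from a product rule and one application of the Arzelà–Ascoli theorem. Necessity is a dimension count. Two supplements recover the spectral flow formula and the $L^p$ version.

## 1. Introduction

### The theorem

Let $L^\infty=L^\infty(\mathbb R,\mathbb C^n)$, and let $C^0\subset L^\infty$ be the space of bounded continuous functions. Consider

$$
Tu=Au+\mathcal Ku,\qquad \mathcal Ku(x)=\int_{\mathbb R}K_x(z)\,u(x-z)\,dz,
$$

under the following hypotheses.

- **(H1)** $A\in L^\infty(\mathbb R,M_n(\mathbb C))$, and $A(x)\to A^\pm$ as $x\to\pm\infty$.
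- **(H2)** The map $x\mapsto K_x\in L^1(\mathbb R,M_n(\mathbb C))$ is continuous, and $K_x\to K^\pm$ in $L^1$ as $x\to\pm\infty$.
- **(H3)** $(1+|z|)K^\pm(z)\in L^2$.

Write $\hat k(\ell)=\int k(z)e^{-i\ell z}dz$ and $\Delta^\pm(\ell)=A^\pm+\widehat{K^\pm}(\ell)$.

**Theorem 1.** *Assume (H1)–(H3). Let $X=L^\infty$, or let $X=C^0$ and $A$ be continuous. Then $T$ is Fredholm on $X$ if and only if*

- **(a)** *$\det\Delta^\pm(\ell)\ne0$ for all $\ell\in\mathbb R$, and*
- **(b)** *$A^{-1}\in L^\infty(\mathbb R,M_n(\mathbb C))$.*

*In that case the index of $T$ depends only on $A^\pm$ and $K^\pm$.*

This contains the main theorem of Cannon and Scheel [CS, Theorem 1], where $K_x$ is written $K(\cdot\,;x)$. They assume (H1), (H3) and the limits in (H2). They also assume that $x\mapsto K_x(x-\cdot)$ lies in $W^{1,\infty}(\mathbb R,W^{1,1})$. This implies the continuity in (H2), because translation is continuous on $L^1$. Their further hypotheses on the transposed kernel are not needed for Theorem 1.

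The Fourier transform is displayed in [CS] with a factor $(2\pi)^{-1/2}$, but $\hat K$ is used there as the multiplier of $K*$. We normalize accordingly, as in [FS].

### Previously known proofs

The proof in [CS] follows Faye and Scheel [FS] and Robbin and Salamon [RS]. It has four parts:

1. A four-step a priori estimate, with remainder in the dual of $W^{1,1}$, gives closed range and a finite-dimensional kernel.
2. The cokernel is studied in the dual spaces $(L^\infty)^*$ and $(C^0)^*$.
3. A separate compactness argument shows that the index depends only on the limits.
4. Necessity is proved with Weyl sequences, built using Lusin's theorem and Gaussian wave packets.

Criteria of this kind also have an older history. Krein [Kr] and Gohberg and Krein [GK] proved the Fredholm criterion and the winding number formula for Wiener–Hopf operators. Karapetyants and Samko [KS] treated variable coefficients that stabilize at infinity, including on spaces of bounded functions. To reach Theorem 1 by the Wiener–Hopf route, one proves that the coefficient errors and the couplings between the two half-lines are compact, and then invokes the half-line theorem. The theory of limit operators [RR, CL] gives much more general criteria, with correspondingly more machinery.

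### What is new

The contribution is the proof, which rests on two simplifications.

**Only the outputs of operators are estimated.** We ask that $Bu(x)$ be close to a convolution of $u$ for large $|x|$, and that the functions $Bu-u$ be equicontinuous. Both properties pass to products. One lemma therefore shows that a single operator $P$ is both a left and a right parametrix, and it gives $\operatorname{ind}T=-\operatorname{ind}P$. This replaces parts 1–3 above. It also avoids the separate compactness lemmas and the half-line theorem of the classical route. No adjoint appears, and no variable kernels are composed or approximated.

**Necessity is tested on subspaces.** A Fredholm operator cannot have arbitrarily small norm on infinite-dimensional subspaces. Two explicit families of subspaces give (a) and (b). There is no measurable selection of vectors, and no need to show that a sequence is noncompact.

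Several ingredients are known. Gluing the inverses of model operators is a standard idea, going back at least to Simonenko [Si]; see [Ta] for a recent instance. The subspace test is the easy half of a characterization of semi-Fredholm operators due to Kato [Ka]. Lemma 3 is an elementary case of Wiener's lemma, and we reprove it by the $H^1$ argument also used in [CS].

Sections 2 and 3 contain the whole proof of Theorem 1. Beyond elementary measure theory, they use the Arzelà–Ascoli, Plancherel and open mapping theorems, and Atkinson's theorem: if $SP-I$ and $PS-I$ are compact, then $S$ and $P$ are Fredholm with opposite indices.

## 2. Sufficiency, and dependence of the index on the limits

Operators in this section are bounded on $L^\infty$. A *convolution operator* is one of the form $a+k*$, where $a$ is a constant matrix and $k\in L^1$.

- An operator $B$ *has limits* $B^\pm$ if $B^\pm$ are convolution operators and $\|1_{\{\pm x>r\}}(B-B^\pm)\|\to0$ as $r\to\infty$.
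- An operator is *smoothing* if it maps the unit ball to a family of continuous functions that is equicontinuous at every point.

By (H1) and (H2), $T$ has limits $A^\pm+K^\pm*$. Also $\mathcal K$ is smoothing, since

$$
|\mathcal Ku(x)-\mathcal Ku(y)|\le\|K_x(x-\cdot)-K_y(y-\cdot)\|_1\,\|u\|_\infty
$$

and the $L^1$ norm on the right tends to $0$ as $y\to x$. If $N$ is smoothing and $C$ is bounded, then $NC$ is smoothing.

**Lemma 2.**

1. *If $B$ and $C$ have limits $B^\pm$ and $C^\pm$, then $BC$ has limits $B^\pm C^\pm$.*
2. *If $B-I$ and $C-I$ are smoothing, then so is $BC-I$.*
3. *A smoothing operator with both limits zero is compact.*

*Proof.* (1) Write $B^+=a+k*$ and $D=C-C^+$. Then

$$
BC-B^+C^+=(B-B^+)C+aD+k*D .
$$

After multiplication on the left by $1_{\{x>2r\}}$, the first two terms tend to $0$ in norm as $r\to\infty$. For the third, split the convolution integral at $z=r$:

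$$
\|1_{\{x>2r\}}\,k*D\|\le\|k\|_1\,\|1_{\{x>r\}}D\|+\|D\|\int_r^\infty|k|\longrightarrow0 .
$$

The argument at $-\infty$ is the same.

(2) We have $BC-I=(B-I)C+(C-I)$.

(3) The image of the unit ball is bounded, equicontinuous, and uniformly small near $\pm\infty$. Apply the Arzelà–Ascoli theorem. ∎

**Lemma 3.** *Suppose that $(1+|z|)k\in L^2$ and that $I+\hat k(\ell)$ is invertible for all real $\ell$. Then $I+k*$ has an inverse $I+h*$ with $(1+|z|)h\in L^2$. In particular $h\in L^1$.*

*Proof.* By Plancherel's theorem $\hat k\in H^1$, so $\hat k$ is continuous and vanishes at infinity. Hence $q=(I+\hat k)^{-1}$ is bounded, and

$$
q-I=-q\,\hat k\in L^2,\qquad q'=-q\,\hat k'\,q\in L^2 .
$$

Thus $q-I=\hat h$ with $(1+|z|)h\in L^2$, and $h\in L^1$ by Cauchy–Schwarz. The functions $k+h+k*h$ and $k+h+h*k$ vanish, because their Fourier transforms do. ∎

**Proof of sufficiency and of the index statement.** Assume (a) and (b). By (b), the matrices $A^\pm$ are invertible and $A(x)^{-1}\to(A^\pm)^{-1}$. Put

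$$
S=TA^{-1}=I+\mathcal KA^{-1}.
$$

Then $S-I$ is smoothing. By Lemma 2(1), $S$ has limits $S^\pm=I+k^\pm*$, where $k^\pm=K^\pm(A^\pm)^{-1}$. By (a), (H3) and Lemma 3, these have inverses $I+h^\pm*$.

Fix a continuous function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. Define

$$
Pu=u+\chi\,(h^+*u)+(1-\chi)\,(h^-*u).
$$

The kernel $\chi(x)h^++(1-\chi(x))h^-$ satisfies (H2). So $P-I$ is smoothing and $P$ has limits $(S^\pm)^{-1}$. By Lemma 2, the operators $SP-I$ and $PS-I$ are smoothing with both limits zero, and hence compact.

Both $S$ and $P$ preserve the closed subspace $C^0$. Atkinson's theorem therefore shows that they are Fredholm on either choice of $X$. Since $A$ is invertible on $X$, the operator $T=SA$ is Fredholm, and

$$
\operatorname{ind}T=\operatorname{ind}S=-\operatorname{ind}P .
$$

The operator $P$ depends only on $A^\pm$, $K^\pm$ and the fixed function $\chi$. ∎

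## 3. Necessity

Suppose that $T$ is Fredholm on $X$. On a closed complement of $\ker T$ we have $\|Tu\|\ge c\|u\|$ for some $c>0$. This complement has finite codimension, so it meets every infinite-dimensional subspace nontrivially. Therefore

$$
\|T|_V\|\ge c\quad\text{for every infinite-dimensional subspace }V\subset X. \tag{1}
$$

We also use the two quantities

$$
\alpha(\delta)=\sup_x\,\sup_{|F|\le\delta}\int_F|K_x(z)|\,dz,\qquad
\beta(L)=\sup_x\int\min\Big(1,\frac{|z|}L\Big)|K_x(z)|\,dz .
$$

They satisfy $\alpha(\delta)\to0$ as $\delta\to0$ and $\beta(L)\to0$ as $L\to\infty$. Indeed, both statements hold for a single $L^1$ function, and by (H2) the family $\{K_x\}$ has a finite $\varepsilon$-net in $L^1$ for every $\varepsilon>0$.

**Proof of (b).** Fix a unit vector $v$, and suppose that $\{x:|A(x)v|<c/2\}$ has positive measure. Choose a subset $E$ of positive measure with $\alpha(|E|)<c/2$. If $X=C^0$, the set is open, and we take $E$ to be an open interval.

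The functions $fv\in X$, with $f$ scalar and vanishing outside $E$, form an infinite-dimensional space $V$. On it,

$$
\|T|_V\|\le c/2+\alpha(|E|)<c,
$$

contradicting (1). Thus $|A(x)v|\ge c/2$ almost everywhere. Letting $v$ run through a countable dense set of unit vectors, we find that $A(x)$ is invertible with $|A(x)^{-1}|\le2/c$ for almost every $x$.

**Proof of (a).** Fix $\ell\in\mathbb R$ and a unit vector $v$. Let $V_L$ consist of the functions $u(x)=f(x)e^{i\ell x}v$, where $f$ is bounded and continuous, vanishes for $x\le L$, and is affine on each interval $[jL,(j+1)L]$, $j\in\mathbb Z$. This space is infinite-dimensional. For $u\in V_L$,

$$
e^{-i\ell x}\,Tu(x)=f(x)\big(A(x)+\widehat{K_x}(\ell)\big)v+\int\big(f(x-z)-f(x)\big)e^{-i\ell z}K_x(z)v\,dz .
$$

Since $|f(x-z)-f(x)|\le2\|f\|_\infty\min(1,|z|/L)$, inequality (1) gives

$$
c\le\sup_{x>L}\big|\big(A(x)+\widehat{K_x}(\ell)\big)v\big|+2\beta(L).
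$$

Letting $L\to\infty$ yields $|\Delta^+(\ell)v|\ge c$. Hence $\Delta^+(\ell)$ is invertible. Using $f(-x)$ in place of $f(x)$ gives the same for $\Delta^-(\ell)$.

This completes the proof of Theorem 1. ∎

**Remark.** Hypothesis (H3) entered only through Lemma 3. Wiener's lemma states that if $k\in L^1$ and $\det(I+\hat k)$ has no real zero, then $(I+\hat k)^{-1}=I+\hat h$ for some $h\in L^1$. Quoting it in place of Lemma 3 proves Theorem 1 under (H1) and (H2) alone.

## 4. Supplement: the value of the index

Lemma 2 also yields the classical Gohberg–Krein formula in this setting. The spectral flow formula [CS, Theorem 2] then follows without transversality theory. We use the standard facts that the index is additive, locally constant, and unchanged by compact perturbations.

Let $d:\mathbb R\to\mathbb C\setminus\{0\}$ be continuous, with the same nonzero limit at both ends. Write $w(d)$ for its winding number about $0$ as $\ell$ increases.

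**Theorem 4.** *In the Fredholm case of Theorem 1,*

$$
\operatorname{ind}T=w(\det\Delta^+)-w(\det\Delta^-).
$$

*Proof.* Let $G$ be the set of everywhere invertible matrix functions $m=I+\hat k$ with $\hat k\in H^1$. It is open in $I+H^1$. It is a group, by Lemma 3 and because $H^1$ is an algebra. Put $W(m)u=u+\chi\,(k*u)$.

By Lemma 2, $W(m_1)W(m_2)-W(m_1m_2)$ is compact. Thus $W(m)$ is Fredholm on $X$, and $j(m)=\operatorname{ind}W(m)$ is a homomorphism $G\to\mathbb Z$. It is locally constant, because $\|k\|_1\le C\|\hat k\|_{H^1}$.

Set $m^\pm=\Delta^\pm(A^\pm)^{-1}$. By Lemma 2 again, $S(S^-)^{-1}-W\big(m^+(m^-)^{-1}\big)$ is compact. So $\operatorname{ind}T=j(m^+)-j(m^-)$, and it remains to prove

$$
j(m)=w(\det m). \tag{2}
$$

Both sides of (2) are constant along paths in $G$.

*Reduction to $n=1$.* The curve $\ell\mapsto e^{\ell^2}m_{11}(\ell)$ is locally rectifiable, so it has zero area. Choose a small $\varepsilon\in\mathbb C$ off this curve. After subtracting $\varepsilon e^{-\ell^2}$ from $m_{11}$, we may assume that $m_{11}$ has no zeros.

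Gaussian elimination now clears the rest of the first row and column. It multiplies $m$ on both sides by unipotent triangular elements of $G$, each joined to $I$ by a segment in $G$. By induction, $m$ is joined to a diagonal element. For diagonal $m$, both sides of (2) are sums over the entries.

*Reduction to one example.* Let $n=1$ and $b(\ell)=(i\ell-1)/(i\ell+1)$, so that $b\in G$ and $w(b)=-1$. The function $d=m\,b^{w(m)}$ has winding number zero. It therefore has a continuous logarithm $g$ vanishing at $\pm\infty$. We have $g\in H^1$, since $g'=d'/d$ and $|g|\le2|d-1|$ near infinity. The path $e^{tg}$, $0\le t\le1$, shows that $j(d)=0$. Thus $j(m)=-w(m)\,j(b)$, and we need only show that $j(b)=-1$.

*The example.* The kernel of $b$ is $k(z)=-2e^{-z}1_{\{z>0\}}$. The map $y\mapsto u=y'+y$ is a bijection from $\{y\in X:y'\in X\}$ onto $X$, and $k*u=-2y$. Hence

$$
W(b)u=y'-\varphi'y,\qquad\text{where }\varphi'=2\chi-1,\quad\varphi(x)=|x|+O(1).
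$$

This operator is injective, because $e^\varphi$ is unbounded. If $y'-\varphi'y=f$ has a bounded solution, then $\int e^{-\varphi}f=0$. Conversely, under that condition,

$$
y(x)=e^{\varphi(x)}\int_{-\infty}^xe^{-\varphi}f=-e^{\varphi(x)}\int_x^\infty e^{-\varphi}f
$$

is a bounded solution. The range has codimension one, so $j(b)=-1$. ∎

**Corollary 5 (spectral flow).** *Let $T$ be Fredholm as in Theorem 1, and let $\eta>0$. Let $\xi\mapsto(a_\xi,k_\xi)$, $\xi\in\mathbb R$, be a continuous path in $GL_n(\mathbb C)\times L^1(e^{\eta|z|}dz)$ that tends to $(A^\pm,K^\pm)$ in $M_n(\mathbb C)\times L^1$ as $\xi\to\pm\infty$. Suppose that*

$$
d_\xi(\nu)=\det\Big(a_\xi+\int k_\xi(z)e^{-\nu z}dz\Big)
$$

*has imaginary roots for only finitely many $\xi$. Then $-\operatorname{ind}T$ is the net number of roots, with multiplicity, that cross the imaginary axis from left to right as $\xi$ increases.*

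*Proof.* The integer $w(d_\xi(i\,\cdot))$ is locally constant away from the exceptional values of $\xi$. It equals $w(\det\Delta^\pm)$ near $\pm\infty$.

By the Riemann–Lebesgue lemma, $d_\xi(\nu)\to\det a_\xi\ne0$ as $|\operatorname{Im}\nu|\to\infty$, uniformly for $|\operatorname{Re}\nu|\le\eta/2$. Given an exceptional value $\xi_0$, we can thus choose $\varepsilon\in(0,\eta/2)$ so that $d_{\xi_0}$ has no roots with $0<\operatorname{Re}\nu\le\varepsilon$. For $\xi\ne\xi_0$ near $\xi_0$, the argument principle gives

$$
w(d_\xi(i\,\cdot))=w(d_\xi(\varepsilon+i\,\cdot))-\#\{\text{roots of }d_\xi\text{ with }0<\operatorname{Re}\nu<\varepsilon\}.
$$

The first term on the right is constant near $\xi_0$. So the left side jumps by minus the net number of crossings at $\xi_0$. Sum the jumps and apply Theorem 4. ∎

## 5. Supplement: $L^p$ spaces

An extension to $L^p$ is outlined in [CS]. Their hypotheses imply that the transposed kernel $K'_y(z)=K_{y-z}(-z)^{\mathsf T}$ also satisfies (H2), with limits $K^\pm(-z)^{\mathsf T}$.

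**Proposition 6.** *Under this additional assumption, Theorem 1 holds for $X=L^p$, $1\le p<\infty$.*

*Proof.* The assumption makes $\mathcal K$ bounded on $L^1$. For $p=1$, apply Theorem 1 to the transpose of $T$. It acts on $L^\infty$, and its limiting symbols are $\Delta^\pm(-\ell)^{\mathsf T}$.

For $1<p<\infty$, we transfer the three estimates of the proof using the Riesz–Thorin inequality $\|B\|_p\le\|B\|_1^{1/p}\|B\|_\infty^{1-1/p}$.

*Compactness.* Let $N$ be $SP-I$ or $PS-I$. Partition $[-r,r]$, $r\in\mathbb N$, into intervals of length $1/r$. Let $E_r$ replace a function by its mean on each interval, and by zero outside $[-r,r]$. The operator $N$ maps the unit ball of $L^\infty$ to a relatively compact set of continuous functions vanishing at infinity. So $\|N-E_rN\|_\infty\to0$, while $\|N-E_rN\|_1$ stays bounded. Hence $N$ is a norm limit of finite-rank operators on $L^p$. Sufficiency and the index statement follow as before.

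*Condition (b).* The operator $\mathcal K1_E$ has norm at most $\alpha(|E|)$ on $L^\infty$ and at most $\|\mathcal K\|_1$ on $L^1$. Its norm on $L^p$ thus tends to $0$ with $|E|$, which is all that the proof of (b) used.

*Condition (a).* Suppose that $\Delta^+(\ell)v=0$ with $|v|=1$. Let $J_L$ send a sequence $s=(s_j)_{j\ge2}$ to the element of $V_L$ with $f(jL)=s_j$. By scaling, $\|J_Ls\|_p\ge\gamma L^{1/p}\|s\|_p$ with $\gamma>0$ independent of $L$. The operator $TJ_L$ has norm $O(L)$ from $\ell^1$ to $L^1$. By Section 3, it has norm $o(1)$ from $\ell^\infty$ to $L^\infty$. Its norm from $\ell^p$ to $L^p$ is therefore $o(L^{1/p})$, which contradicts (1) for $V=J_L\ell^p$. The case of $\Delta^-$ is symmetric. ∎
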